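\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{df}{Definition}[section]
\def\D{{\mathbb D}}
\def\HH{{\mathbb H}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\PP{{\mathbf P}}
\def\cS{{\cal S}}
\def\cC{{\cal C}}
\def\cF{{\cal F}}
\def\cT{{\cal T}}
\def\cR{{\cal R}}
\def\one{{\mathbf 1}}
\def\id{\operatorname{id}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}

\title{\bf Stable L{\oe}wner Evolutions, the Renormalisation Group and the Doob $h$-transform beyond level two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partition function of central charge $c$ and weight $h$ is a martingale for a Stochastic L{\oe}wner Evolution (SLE) when the Verma module has a null vector at level two. We drop the assumption that the evolution is a diffusion, and determine all random walks on the semigroup of conformal maps of the half-plane for which the partition function is a martingale. For $h>0$ a non-trivial such walk exists if and only if $c=(6-\kappa)(3\kappa-8)/2\kappa$ with $0<\kappa\le4$ and
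$$\frac{6-\kappa}{2\kappa}\le h<\frac{(12-\kappa)(4+\kappa)}{16\kappa}~.$$
Every such pair $(c,h)$ carries a canonical fixed point of the Renormalisation Group, which is a stable L\'evy process of conformal maps with an explicit index $\alpha\in(0,2]$. Its Doob transforms are its conformal images. SLE and the null vector at level two are the end point $\alpha=2$.
\end{abstract}

\tableofcontents

\section{Introduction}

In~\cite{F}, R.~Friedrich explains how Stochastic L{\oe}wner Evolutions (SLE)~\cite{Sch} couple to Conformal Field Theory, building on~\cite{BB,FW,FK,KS}. The partition function is a power of a regularised determinant, fixed by the central charge $c$, times a tensor of weight $h$ at the marked points. It is harmonic for the generator of SLE$_\kappa$, and so defines a Doob $h$-transform, when
\begin{equation}\label{level2}
c=c_\kappa:=\frac{(6-\kappa)(3\kappa-8)}{2\kappa}~,\qquad h=\frac{6-\kappa}{2\kappa}~.
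\end{equation}
This is the condition for a null vector at level two. The resulting measure is interpreted there as a fixed point of the Renormalisation Group (RG).

That derivation starts from a diffusion, so an operator of order two is present from the outset. Our aim is to solve the same problem when only the conformal Markov property is kept. We compose independent, identically distributed conformal maps, with no assumption of continuity, connectedness, scaling or moments, and ask when the partition function is a martingale. For $c\le1$ the single weight in~(\ref{level2}) then opens up into a half-open interval, and for $c>1$ there is no solution. We describe all solutions. Among them is a distinguished RG fixed point, which is related to SLE as a stable process is to Brownian motion.

L{\oe}wner Evolutions with jumps have been approached from two directions. One may drive the L{\oe}wner equation by a L\'evy process~\cite{ROKG,GW}, but then scale invariance is lost. Or one may cut a conformally invariant set at its cut points. B.~Vir\'ag~\cite{V} did so for the Brownian excursion and found a L\'evy process of ``beads'' whose capacity is stable of index $1/2$. J.~Dub\'edat~\cite{D2} did so for SLE$_{\kappa'}(\kappa'-4,\kappa'-4)$, $4<\kappa'<8$. In terms of the outer boundaries, these are the point $(0,1)$ and one curve through it in the $(c,h)$-plane. Both arguments use a Markov process which draws the whole set. For $c=0$, renewal at the smaller set of bridge points is due to T.~Alberts and H.~Duminil-Copin~\cite{AD}. We follow Vir\'ag's scheme, but work with the two boundary curves alone. This gives the bead process and its index on a two-dimensional region of parameters, and we prove that there is nothing beyond that region.

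The sets we cut are the restriction measures of G.~Lawler, O.~Schramm and W.~Werner~\cite{LSW}, as generalised to $c\le1$ by W.~Qian~\cite{Q}. Their uniqueness was proved by G.~Cai and Y.~Gao~\cite{CG} for $0<c\le1$, by Cai~\cite{C} for $-2\le c<0$, and by Z.~Xie~\cite{X} for all $c\le1$. We use Xie's method in Lemma~\ref{arc}. The two ends of our interval are the known thresholds for the existence of these measures and for the existence of cut points~\cite{LSW,W,Q,CG,X}.

The main result is Theorem~\ref{main}. Section~\ref{restr} collects the tools, Section~\ref{beads} constructs the process, Section~\ref{doob} treats the Doob transform and the converse, and Section~\ref{RG} the RG flow.

\section{Partition functions as Domain Functionals on the L{\oe}wner semigroup}

\subsection{Hulls, loops and determinants}

A \emph{hull} is a bounded, relatively closed set $K\subset\HH$ such that $\HH\setminus K$ is a simply connected domain. Let $g_K:\HH\setminus K\to\HH$ be the conformal map with $g_K(z)=z+2a(K)/z+\cdots$. We call $a(K)$ the capacity. We shall use the following standard facts~\cite[Ch.~3, 4]{La}. The capacity is monotone and subadditive. We have $|g_K(z)-z|\le3\sup_{w\in K}|w|$. Finally, by Beurling's estimate,
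\begin{equation}\label{beurling}
\diam g_K(B)\le C\sqrt{\diam B}
\end{equation}
for connected $B\subset\HH\setminus K$, uniformly for $B$ and $K$ in a fixed disc.

The \emph{L{\oe}wner semigroup} $\cS$ consists of all maps
$$f(z)=g_K^{-1}(z+x)~,\qquad K\text{ a hull},\quad x\in\R~,$$
with composition as product and the topology of locally uniform convergence. We write $K_f=K$ and $a(f)=a(K)$, so that $a(f\circ g)=a(f)+a(g)$. An element of $\cS$ encodes the domain $f(\HH)$ together with a marked prime end, the image of $0$. Dilations act by $(\delta_\lambda f)(z)=\lambda f(z/\lambda)$.

Fix $c\in\R$ and $h>0$. For a hull $A$ with $0\notin\overline A$ put
$$\Phi_A:=g_A-g_A(0)~,\qquad Z(A):=\Phi_A'(0)^h~,$$
and put $Z(A):=0$ if $0\in\overline A$. Then $0\le Z\le1$, and $Z$ decreases as $A$ grows~\cite{LSW}. Let $m(A,B)$ be the mass, under the Brownian loop measure $\mu$ in $\HH$~\cite{LW}, of the loops which meet both $A$ and $B$. It is finite if $A$ is bounded and $\dist(A,B)>0$. For open $D\subset\HH$ and $f\in\cS$ define
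\begin{eqnarray}
k_A(D)&:=&\one_{\{\dist(A,\HH\setminus D)>0\}}\exp\Big(\frac c2\,m(A,\HH\setminus D)\Big)~,\nonumber\\
M_A(f)&:=&k_A(f(\HH))\,Z(f^{-1}(A))~.\label{M}
\end{eqnarray}
Here and below, a product is zero if its first factor is.

The function $M_A$ is the partition function of~\cite{F}, in a form which makes sense for rough domains. Indeed, for smooth bounded domains one has~\cite{D3}
$$e^{-m(A,K)}=\frac{\det\Delta_D\;\det\Delta_{D\setminus(A\cup K)}}{\det\Delta_{D\setminus A}\;\det\Delta_{D\setminus K}}~,$$
and $\Phi_A'(0)$ is a ratio of boundary Poisson kernels. So, up to a factor depending only on $A$, $M_A(f)$ is the quotient of the values of $(\det\Delta)^{-c/2}\cdot(\text{Poisson kernel})^h$ on the marked domains $f(\HH)\setminus A$ and $f(\HH)$. Along SLE it is the restriction martingale of~\cite{LSW}. We shall only use the definition~(\ref{M}).

Two identities will be needed. A loop which leaves $f(D)$ either meets $K_f$ or stays in $f(\HH)$. By the conformal invariance of $\mu$, therefore,
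\begin{equation}\label{cocycle}
k_A(f(D))=k_A(f(\HH))\,k_{f^{-1}(A)}(D)~,\qquad M_A(f\circ g)=k_A(f(\HH))\,M_{f^{-1}(A)}(g)~.
\end{equation}
Next, a hull with $0\notin\overline A$ splits into hulls $A_-$ and $A_+$, at positive distance from each other and attached to the open half-lines $\R_-$ and $\R_+$. Let $D_-,D_+\subset\HH$ be disjoint open sets such that $D_\pm$ contains a neighbourhood in $\HH$ of every point of $\R_\pm$. A loop which meets both $D_-$ and $D_+$ leaves their union. Inclusion-exclusion then gives
\begin{equation}\label{split}
k_{A_-}(D_-)\,k_{A_+}(D_+)=e^{\frac c2m(A_-,A_+)}\,k_A(D_-\cup D_+)~.
\end{equation}

\subsection{Harmonic laws}

\begin{df}
A probability measure $\nu$ on $\cS$ is \emph{$(c,h)$-harmonic} if
$$\int M_A(f)\,\nu(df)=Z(A)\qquad\text{for every hull }A~.$$
It is \emph{trivial} if it is concentrated on the identity.
\end{df}

By~(\ref{cocycle}), this says that $M_A(f_1\circ\dots\circ f_n)$ is a martingale for every $A$, where the $f_i$ are independent with law $\nu$. It is the condition under which the partition function defines a Doob transform of the random walk.

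For $\lambda>1$ the \emph{RG transformation} merges two steps into one and rescales:
$$\cR_\lambda\nu:=\text{the law of }\delta_{1/\lambda}(f_1\circ f_2)~.$$
Since $M_{\lambda A}(\delta_\lambda f)=M_A(f)$, it preserves the set of $(c,h)$-harmonic laws. A \emph{L\'evy process} in $\cS$ is a c\`adl\`ag process with $X_0=\id$ such that, for each $u$, the process $(X_u^{-1}\circ X_{u+v})_{v\ge0}$ is a copy of $X$ independent of $(X_v)_{v\le u}$.

\begin{thm}\label{main}
Let $c\in\R$ and $h>0$. A non-trivial $(c,h)$-harmonic law exists if and only if
\begin{equation}\label{range}
c=c_\kappa\ \text{ for some }\kappa\in(0,4]\qquad\text{and}\qquad\frac{6-\kappa}{2\kappa}\le h<\frac{(12-\kappa)(4+\kappa)}{16\kappa}~.
\end{equation}
Assume~(\ref{range}) and put
\begin{equation}\label{alpha}
\alpha:=\frac{16-2\sqrt{16\kappa h+(4-\kappa)^2}}{\kappa}\in(0,2]~.
\end{equation}
Then there is a L\'evy process $X$ in $\cS$ such that the following hold.
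\begin{enumerate}
\item[(i)] The processes $(\delta_\lambda X_u)_u$ and $(X_{\lambda^\alpha u})_u$ have the same law. For $\alpha<2$, $a(X_u)$ is a stable subordinator of index $\alpha/2$. For $\alpha=2$, $X$ is chordal $\operatorname{SLE}_\kappa$.
\item[(ii)] For every hull $A$ with $0\notin\overline A$, $M_A(X_u)$ is a uniformly integrable martingale. Put $A_u:=X_u^{-1}(A)$. Under the Doob transform by this martingale, $\Phi_A\circ X_u\circ\Phi_{A_u}^{-1}$ is a copy of $X$ run with the clock
$$u\mapsto\int_0^u\Phi_{A_v}'(0)^\alpha\,dv~.$$
\item[(iii)] $\cR_\lambda$ has a non-trivial $(c,h)$-harmonic fixed point if and only if $\lambda\ge2^{1/\alpha}$. For $\lambda=2^{1/\alpha}$ these fixed points are exactly the laws of $X_u$, $u>0$.
\item[(iv)] If $\alpha<2$, every non-trivial $(c,h)$-harmonic law has $\int a(f)^{\alpha/2}\,\nu(df)=\infty$.
\end{enumerate}
\end{thm}

All harmonic laws are described in Theorem~\ref{class}. By (iv), the relation~(\ref{level2}) with $\kappa\le4$ holds if and only if there is a non-trivial harmonic law of finite mean capacity. So the diffusion hypothesis can be replaced by a first moment. Note that we ask for true martingales, which is why only $\kappa\le4$ occurs.

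The parameters have a simple form in terms of the Kac weights
$$h_{r,s}=\frac{(\kappa r-4s)^2-(\kappa-4)^2}{16\kappa}~.$$
The range~(\ref{range}) is $h=h_{r,2}$ with $r\in(0,1]$ \emph{real}, and then $\alpha=2r$ and $h+\alpha=h_{-r,2}$. These are the numerical relations of a null vector at level $\alpha$, and in (ii) the level appears as the conformal weight of time. Singular vectors at non-integer level occur algebraically in the work of A.~Kent~\cite{Ke}. We mention this as an interpretation and do not use it.

For example, the Ising value $c=1/2$ allows $1/2\le h<21/16$, and $h=1$ gives $\alpha=2/3$. For $c=1$ we get $1/4\le h<1$ and $\alpha=4-4\sqrt h$. For $(c,h)=(0,1)$ we get $\alpha/2=1/2$, which is Vir\'ag's index.

\section{Restriction measures and $\operatorname{SLE}_\kappa(\rho)$}\label{restr}

The map $\kappa\mapsto c_\kappa$ is a bijection from $(0,4]$ onto $(-\infty,1]$. Except in Section~\ref{super}, we assume $c=c_\kappa$ with $\kappa\le4$. We define $\rho>-2$ by
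$$h=\frac{(\rho+2)(\rho+6-\kappa)}{4\kappa}~.$$
Then~(\ref{range}) reads $0\le\rho<\kappa/2$, and~(\ref{alpha}) reads $\alpha=2-4\rho/\kappa$. Dub\'edat's family corresponds to $\rho=2-\kappa/2$, $\kappa=16/\kappa'$.

\subsection{One curve and two curves}

Recall that SLE$_\kappa(\rho_1,\dots,\rho_n)$ has driving function $W$ and force points $V^i$ given by
$$W_t=W_0+\sqrt\kappa B_t+\sum_i\int_0^t\frac{\rho_i\,ds}{W_s-V^i_s}~,\qquad V^i_t=V^i_0+\int_0^t\frac{2\,ds}{V^i_s-W_s}~.$$
The process $(W,V^1,\dots,V^n)$ is strong Markov. We rely on three known results.

\medskip\noindent{\bf (A)} \cite{MS,WaW}. An SLE$_\kappa(\rho')$, $\rho'>-2$, with its force point next to the starting point, is a simple transient curve with a scale invariant law. It misses the half-line opposite to the force point, and it a.s.\ misses any fixed point other than its starting point. It hits the half-line of the force point if and only if $\rho'<\kappa/2-2$. It then does so in monotone order and at an unbounded set of points.

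\medskip\noindent{\bf (B)} \cite{LSW,D1}, \cite[Sect.~3]{WW}. Let $\eta^+$ be an SLE$_\kappa(\rho)$ from $0$ to $\infty$ with force point $0^-$, and let $R$ be the domain between $\eta^+$ and $\R_+$. Let $A$ be a hull with $\overline A\cap\R\subset\R_+$. Then $\E\,k_A(R)=Z(A)$, and under the law weighted by $k_A(R)/Z(A)$ the curve $\Phi_A(\eta^+)$ is again an SLE$_\kappa(\rho)$. The mirror images of $\eta^+$ and $R$ are denoted by $\eta^-$ and $L$.

\medskip\noindent{\bf (C)} \cite[Thms.~1.1--1.5, Sect.~6, 7]{MS} for $\kappa<4$, \cite[Sect.~2]{WaW} for $\kappa=4$. For $\rho>0$, the curves $\eta^-$ and $\eta^+$ can be realised as flow lines, respectively level lines, of one free field. The law $\PP$ of the pair $\eta=(\eta^-,\eta^+)$ is invariant under dilations and under the reflection which exchanges left and right. Moreover:
\begin{enumerate}
\item[(C1)] Given $\eta^+$, the curve $\eta^-$ is an SLE$_\kappa(\rho-2)$ in the domain to the left of $\eta^+$, with force point immediately to the right of its starting point.
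\item[(C2)] Given $\eta^+[0,t]$, the curve $\eta^-$ is an SLE$_\kappa(\rho-2,2)$ in $\HH\setminus\eta^+[0,t]$ from $0^-$ to $\infty$. The first force point is immediately to the right of its starting point, and the second is $\eta^+(t)$.
\end{enumerate}
For $\rho=0$ we let $\PP$ be the law under which $\eta^-=\eta^+$ is an SLE$_\kappa$.

\medskip
The set between the two curves is Qian's restriction measure~\cite[Prop.~6.2]{Q}. We derive the property we need from (B) and (C).

\begin{lem}\label{two}
Let $\rho\ge0$. Then $\E\,k_A(L\cup R)=Z(A)$ for every hull $A$. If $0\notin\overline A$, then $\Phi_A(\eta)$ has law $\PP$ under the law weighted by $k_A(L\cup R)/Z(A)$.
\end{lem}
\begin{proof}
If $0\in\overline A$, both sides vanish. Otherwise put $\Phi=\Phi_{A_+}$. By~(\ref{split}), and by~(\ref{cocycle}) with $f=\Phi^{-1}$,
$$k_A(L\cup R)=k_{A_+}(R)\;k_{\Phi(A_-)}(\Phi(L))~.$$
Weight first by $k_{A_+}(R)/Z(A_+)$. By (B), $\Phi(\eta^+)$ is then an SLE$_\kappa(\rho)$. The conditional law (C1) is unchanged, and $\Phi$ is conformal to the left of $\eta^+$. So $\Phi(\eta)$ has law $\PP$. Now apply the mirror argument to $\Phi(\eta)$ and $\Phi(A_-)$, and use $\Phi_A=\Phi_{\Phi(A_-)}\circ\Phi$.
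\end{proof}

The next observation goes back to~\cite[Cor.~8.6]{LSW}.

\begin{lem}\label{half}
If $\rho<0$, then $\P(i\in R)>1/2$.
\end{lem}
\begin{proof}
Let $q(\vartheta)$ be proportional to $\int_\vartheta^\pi(\sin x)^{8/\kappa-2}dx$, with $q(0)=1$, and let $\vartheta_t=\arg(g_t(i)-W_t)$. For $\rho=0$, $q(\vartheta_t)$ is a martingale by It\^o's formula. It is a strictly decreasing function of $W_t$, and for $\rho<0$ the drift of $W$ is strictly negative. So it is a bounded submartingale with strictly increasing mean, starting from $1/2$. By (A) it converges to $\one_{\{i\in R\}}$, either at infinity or at the time when $i$ is swallowed.
\end{proof}

\subsection{The arc test}

Let $I=[y_1,y_2]\subset\R$. Call a simply connected domain $D\subset\HH$ \emph{$I$-regular} if $\dist(I,\HH\setminus D)>0$. The following lemma is a variant of Xie's SLE arc test~\cite[Thm.~1.1, Sect.~2]{X}; moments of coefficients were used earlier in~\cite{BJ}. We include the proof because we need it for finite measures and for a larger class of domains.

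\begin{lem}\label{arc}
A finite measure $\sigma$ on $I$-regular domains is determined by the integrals $\int k_A(D)\,\sigma(dD)$, where $A$ runs over the hulls with $\overline A\cap\R=I$. Likewise, a finite measure on pairs $(D_-,D_+)$ of $I_\pm$-regular domains is determined by the integrals of $k_{A_-}(D_-)k_{A_+}(D_+)$, where $\overline{A_\pm}\cap\R=I_\pm$.
\end{lem}
\begin{proof}
Double $D$ by reflection across $(y_1,y_2)$. Let
$$\psi_D(z)=\tfrac12(y_1+y_2)+b_1z+b_2z^2+\cdots~,\qquad b_1>0~,$$
map $\D$ conformally onto the double. It sends the upper half-disc $\D^+$ onto $D$. The $b_j$ are real. Since $\psi_D$ omits $y_1$, Koebe's theorems bound each $b_j$ uniformly in $D$.

Let $A$ be the hull enclosed by an SLE$_\kappa$ in $\HH$ from $y_1$ to $y_2$, and define $\psi_A$ in the same way from its interior. Apply (B) with $\rho=0$, after a M\"obius map. It shows that weighting by $k_A(D)$ turns the curve into an SLE$_\kappa$ in $D$, with total mass $w(D)\in(0,1]$. Hence, for bounded measurable $G$,
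\begin{equation}\label{test}
\E\big[k_A(D)\,G(\psi_A)\big]=w(D)\,\E\,G(\psi_D\circ\chi)~.
\end{equation}
Here $\chi:\D\to\D$, with $\chi(0)=0$ and $\chi'(0)>0$, maps onto the double of the region enclosed by an SLE$_\kappa$ in $\D^+$ from $-1$ to $1$. Its law does not depend on $D$.

Give $b_j$ the degree $j$, and let ${\cal P}_n$ be the finite-dimensional space of polynomials of degree at most $n$ in the $b_j$. The $j$-th coefficient of $\psi\circ\chi$ is $\chi'(0)^jb_j$ plus a combination of $b_1,\dots,b_{j-1}$ with bounded coefficients. So the operator $G\mapsto\E\,G(\cdot\circ\chi)$ preserves ${\cal P}_n$, and it acts on ${\cal P}_n/{\cal P}_{n-1}$ as the scalar $\E\,\chi'(0)^n>0$. It is therefore invertible.

Integrating~(\ref{test}) against $\sigma$, we obtain all joint moments of the bounded variables $b_j$ under $w\sigma$. These determine $w\sigma$, and hence $\sigma$. For pairs, use two independent arcs and the tensor product of the two operators.
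\end{proof}

\section{Cut points, beads and stable L{\oe}wner Evolutions}\label{beads}

In this section $0\le\rho<\kappa/2$, the pair $\eta$ has law $\PP$, and each curve is parametrised by its own capacity. The set of \emph{cut points} is
$$\cC:=\{(s,t):\eta^-(s)=\eta^+(t)\}~.$$
By (A) and (C1) it is closed, unbounded and totally ordered, with both coordinates increasing together.

For $p=(s,t)\in\cC$, let $K_p$ be the hull generated by $\eta^-[0,s]\cup\eta^+[0,t]$. Let $f_p\in\cS$ map $\HH$ onto $\HH\setminus K_p$ and $0$ to the common point of the curves. Let $\theta_p\eta$ be the image under $f_p^{-1}$ of the two remaining curves, each reparametrised by capacity.

If $p\le p'$ are close, then $f_p^{-1}(K_{p'}\setminus K_p)$ is a small hull attached at $0$, by~(\ref{beurling}). So $p\mapsto f_p$ is continuous. The function $a(p):=a(f_p)$ is strictly increasing, and
\begin{equation}\label{cap}
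\max(s,t)\le a(p)\le s+t~.
\end{equation}

\subsection{Renewal at cut points}

Let $\cF_{s,t}$ be the completed $\sigma$-field generated by $\eta^-[0,s]$ and $\eta^+[0,t]$. A random element $p=(\sigma,\tau)$ of $\cC$ is a \emph{stopping point} if $\{\sigma<s,\tau<t\}\in\cF_{s,t}$ for all $s,t$. We let $\cF_p$ consist of the events $E$ with $E\cap\{\sigma<s,\tau<t\}\in\cF_{s,t}$ for all $s,t$.

\begin{prop}\label{renew}
For a stopping point $p$, the pair $\theta_p\eta$ has law $\PP$ and is independent of $\cF_p$.
\end{prop}
\begin{proof}
For $\rho=0$ this is the strong Markov property of SLE. Let $\rho>0$ and write $\theta_p\eta=(\tilde\eta^-,\tilde\eta^+)$.

\emph{The right curve given the left one.} Given all of $\eta^-$, the curve $\eta^+$ is an SLE$_\kappa(\rho-2)$ to its right. The time $\tau$ is a stopping time of its right-continuous filtration, and at that time the tip and the force point coincide. By the strong Markov property, given $\cF_p$ and $\tilde\eta^-$, the curve $\tilde\eta^+$ is an SLE$_\kappa(\rho-2)$ to the right of $\tilde\eta^-$. It remains to show that, given $\cF_p$, the curve $\tilde\eta^-$ is an SLE$_\kappa(\rho)$ with force point $0^+$.

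\emph{Merging two force points.} Let $(W,V^1,V^2)$ drive an SLE$_\kappa(\rho-2,2)$ started from $(0,0^+,d)$. The difference $V^2-V^1$ is non-negative and decreasing, so $e:=V^2-V^1-d$ takes values in $[-d,0]$. The process $U:=V^1-W$ satisfies
$$U_t=-\sqrt\kappa B_t+(\rho+2)\int_0^t\frac{ds}{U_s}+e_t~.$$
Let $U^0\ge0$ solve the same equation with $e=0$ and the same $B$. It is a multiple of a Bessel process, and it defines the driving function $W^0=\int2\,ds/U^0-U^0$ of an SLE$_\kappa(\rho)$.

The difference $Y=U-U^0-e$ starts at $0$ and is absolutely continuous, with derivative $(\rho+2)(1/U-1/U^0)$. This derivative is negative when $Y>d$ and positive when $Y<0$. Hence $0\le Y\le d$. Since $W-W^0=2Y/(\rho+2)-Y-e$, we get
\begin{equation}\label{merge}
\sup_t|W_t-W_t^0|\le2d~.
\end{equation}

\emph{The left curve.} Let $\tau_n:=2^{-n}(\lfloor2^n\tau\rfloor+1)$. For dyadic $t$ and $E\in\cF_p$ we have $E\cap\{\tau_n=t,\sigma<s\}\in\cF_{s,t}$. So on $\{\tau_n=t\}$ we may apply (C2), followed by the strong Markov property at $\sigma$. At that time $\eta^-$ is on $\eta^+[0,t)$, so its tip coincides with the first force point.

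Let $G_n$ map the complement of the arc $f_p^{-1}(\eta^+(\tau,\tau_n])$ onto $\HH$, with $G_n(0^-)=0$ and $G_n(z)\sim z$ at infinity. We have shown that, given $\cF_p$ and $\eta^+[0,\tau_n]$, the curve $G_n(\tilde\eta^-)$ is an SLE$_\kappa(\rho-2,2)$ started from $(0,0^+,d_n)$, where $d_n$ is the image of the tip of the arc.

The arc shrinks to $0$ as $n\to\infty$. So a.s.\ $d_n\to0$ and $G_n\to\id$ uniformly. Consequently the L{\oe}wner chain of $G_n(\tilde\eta^-)$ converges a.s.\ to that of the simple curve $\tilde\eta^-$, in the sense of Carath\'eodory. By~(\ref{merge}), its conditional law given $\cF_p$ converges to SLE$_\kappa(\rho)$ in the same sense.
\end{proof}

\subsection{Local time and the bead process}

Let $\cT:=\{a(p):p\in\cC\}$. It is a closed set with a scale invariant law. For each $x\ge0$, $\inf\{p\in\cC:a(p)>x\}$ is a stopping point. So $\cT$ is regenerative, by Proposition~\ref{renew} and the additivity of $a$.

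For $\rho>0$ the two curves meet but do not coincide, so $\cT$ is neither $\{0\}$ nor $[0,\infty)$. It is therefore the closed range of a stable subordinator of some index $\beta\in(0,1)$~\cite[Ch.~2, 3]{Be}. Its local time is continuous and is obtained by counting gaps:
\begin{equation}\label{loc}
\ell(p):=\lim_{\varepsilon\to0}\varepsilon^\beta\,\#\{\text{gaps of }\cT\cap[0,a(p)]\text{ longer than }\varepsilon\}~.
\end{equation}
For $\rho=0$ put $\beta=1$ and $\ell=a$. In both cases $p(u):=\inf\{p:\ell(p)>u\}$ is a stopping point. We define the \emph{bead process} by
$$X_u:=f_{p(u)}~.$$
It is c\`adl\`ag and a.s.\ continuous at each fixed $u$. By Proposition~\ref{renew} it is a L\'evy process for the filtration $(\cF_{p(u)})$. Dilating $\eta$ by $\lambda$ multiplies $\ell$ by $\lambda^{2\beta}$. So Theorem~\ref{main}(i) holds with $2\beta$ in place of $\alpha$.

If $p(u-)\ne p(u)$, the \emph{bead} $e_u$ is the part of $\theta_{p(u-)}\eta$ up to its first non-zero cut point. It consists of two arcs which meet only at their ends. By Proposition~\ref{renew}, $(e_u)$ is a Poisson point process for $(\cF_{p(u)})$. Denote its intensity by ${\bf n}$. The compensation formula~\cite[Ch.~XII, \S1]{RY} gives, for $G,H\ge0$,
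\begin{equation}\label{comp}
\E\sum_uG(X_{u-})\,H(e_u)={\bf n}(H)\int_0^\infty\E\,G(X_u)\,du~.
\end{equation}

\subsection{A two-parameter martingale and the index}

\begin{prop}\label{index}
We have $\beta=r:=1-2\rho/\kappa$, that is, $2\beta=\alpha$.
\end{prop}
\begin{proof}
We may assume $\rho>0$. For $s,t>0$, let $K_{s,t}$ be the hull generated by $\eta^-[0,s]\cup\eta^+[0,t]$. Let $p_{s,t}=(\sigma,\tau)$ be the last cut point in $[0,s]\times[0,t]$. The map $g_{K_{s,t}}$ sends the right side of $\eta^-[\sigma,s]$ and the left side of $\eta^+[\tau,t]$ to two adjacent intervals. Call their lengths $U^-$ and $U^+$, and put
$$N_{s,t}:=(U^-U^+)^r~.$$
For fixed $s,t$, the tip of each curve is a.s.\ not on the other curve, by (A), (C1) and symmetry. So $N_{s,t}>0$ a.s. Further, $U^-+U^+\le C\diam K_{s,t}$. The diameter has moments of all orders, because the driving function of each curve is a linear combination of a Brownian motion and a Bessel process. Thus the supremum of $N$ over a bounded set of times has all moments.

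Fix $t$ and let $s$ grow. By (C2), $U^-$ and $U^+$ are the two distances $V^1-W$ and $V^2-V^1$ of an SLE$_\kappa(\rho-2,2)$. In its capacity time $v$, and with $S=U^-+U^+$,
$$dU^-=-\sqrt\kappa\,dB+\Big(\frac\rho{U^-}+\frac2S\Big)dv~,\qquad dU^+=-\frac{2U^+}{U^-S}\,dv~.$$
While $U^->0$, the drift of $dN/N$ is
$$r\Big(\frac{\rho}{(U^-)^2}+\frac2{U^-S}\Big)+\frac{\kappa r(r-1)}{2(U^-)^2}-\frac{2r}{U^-S}=0~.$$
Now $U^-$ vanishes exactly when a new cut point appears, and then $N=0$. Optional stopping gives, for $s\le s'$,
$$\E\big[N_{s',t}\,\one_{\{p_{s',t}=p_{s,t}\}}\,\big|\,\cF_{s,t}\big]=N_{s,t}~.$$
By symmetry the same holds in the second variable. We pass from $(\varepsilon,\varepsilon)$ to $(1,\varepsilon)$, and then to $(1,1)$. With scaling, this yields the exact identity
\begin{equation}\label{exact}
\E\big[N_{1,1};\ p_{1,1}\in[0,\varepsilon]^2\big]=\E N_{\varepsilon,\varepsilon}=\varepsilon^r\,\E N_{1,1}~,\qquad0<\varepsilon\le1~.
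\end{equation}
We now estimate the left side in terms of $\beta$.

\emph{Upper bound.} By~(\ref{cap}), the event in~(\ref{exact}) implies $\cT\cap(2\varepsilon,1]=\emptyset$. The last point of $\cT$ before $1$ has the Beta$(\beta,1-\beta)$ law~\cite{Be}, so this event has probability $O(\varepsilon^\beta)$. By H\"older's inequality, $\varepsilon^r=O(\varepsilon^{\beta/q})$ for every $q>1$. Hence $r\ge\beta$.

\emph{Lower bound.} If both arcs of a bead $e$ have capacity greater than $1$, put
$$H(e):=\inf_{1/2\le s,t\le1}N_{s,t}(e)~,$$
and otherwise put $H(e):=0$. In the first case $H(e)>0$. Indeed, by monotonicity of harmonic measure, $U^\pm$ is at least the length of the image under $g_{K_{1,1}(e)}$ of the inner side of $e^\pm[0,1/2]$. Such beads occur, by scale invariance. Therefore ${\bf n}(H)>0$.

Suppose that such a bead $e$ starts at $p$, with $a(p)\le\varepsilon\le1/2$. The hull generated by $K_p\cup\eta^\pm[0,1]$ has capacity between $1$ and $1+a(p)$. So time $1$ of $\eta^\pm$ corresponds to a time in $[1-\varepsilon,1]$ of $e^\pm$. It follows that $p_{1,1}=p\in[0,\varepsilon]^2$. It also follows that $N_{1,1}\ge H(e)$, because $U^\pm$ are unchanged by $f_p^{-1}$. At most one bead can start at $p_{1,1}$. By~(\ref{comp}), the left side of~(\ref{exact}) is thus at least
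$${\bf n}(H)\int_0^\infty\P\big(a(X_u)\le\varepsilon\big)\,du=C\varepsilon^\beta~,\qquad C>0~.$$
Hence $r\le\beta$.
\end{proof}

This completes the proof of Theorem~\ref{main}(i).

\section{Doob's $h$-transform and the classification of harmonic laws}\label{doob}

\subsection{The Doob transform of the bead process}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $p\in\cC$, and let $L',R'$ be the domains on the two sides of $\theta_p\eta$. Then $L\cup R=f_p(L'\cup R')$. Suppose that $\theta_p\eta$ has law $\PP$ and is independent of a $\sigma$-field ${\cal G}$ for which $f_p$ is measurable. Then~(\ref{cocycle}) and Lemma~\ref{two} give
\begin{equation}\label{cond}
\E\big[k_A(L\cup R)\,\big|\,{\cal G}\big]=M_A(f_p)~.
\end{equation}
Taking $p=p(u)$ and ${\cal G}=\cF_{p(u)}$, we see that $M_A(X_u)$ is a martingale closed by $k_A(L\cup R)$.

The Doob transform is therefore the weighting of Lemma~\ref{two}. Under it, $\hat\eta:=\Phi_A(\eta)$ has law $\PP$. The cut points of $\hat\eta$ correspond to those of $\eta$. Writing $A_p=f_p^{-1}(A)$, the map attached to the image of $p$ is $\Phi_A\circ f_p\circ\Phi_{A_p}^{-1}$. A bead $e$ starting at $p$ corresponds to the bead $\Phi_{A_p}(e)$.

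It remains to compare the local times. For $p$ in a bounded part of $\cC$, the maps $\Phi_{A_p}$ are conformal in a common neighbourhood of $0$ and depend continuously on $p$. By the transformation rule for the capacity of small hulls~\cite[Sect.~4.6]{La},
$$\frac{a(\Phi_{A_p}(K))}{a(K)}\longrightarrow\Phi_{A_p}'(0)^2\qquad\text{as }K\text{ shrinks to }0~,$$
uniformly in such $p$. For $\rho=0$ this is the claim.

Let $\rho>0$. By~(\ref{beurling}), in a bounded range of $u$ only finitely many beads have diameter larger than a given $\delta>0$, and these do not affect the limit~(\ref{loc}). Multiplying the lengths of all gaps by $\gamma^2$ multiplies that limit by $\gamma^{2\beta}=\gamma^\alpha$. So if $\gamma_1\le\Phi_{A_p}'(0)\le\gamma_2$ on an interval of $\cC$, the local time of its image lies between $\gamma_1^\alpha$ and $\gamma_2^\alpha$ times its own. Subdividing gives the clock $\int_0^u\Phi_{A_v}'(0)^\alpha\,dv$.
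\end{proof}

In particular the law of $X_1$ is harmonic and non-trivial. So~(\ref{range}) is sufficient.

\subsection{All harmonic laws for $c\le1$}

\begin{thm}\label{class}
Let $c=c_\kappa$ with $\kappa\le4$, and let $h>0$. If $\rho\notin[0,\kappa/2)$, every $(c,h)$-harmonic law is trivial. If $\rho\in[0,\kappa/2)$, a law $\nu$ is $(c,h)$-harmonic if and only if there are, on some probability space, a pair $\eta$ of law $\PP$ and a random cut point $p$ such that $f_p$ has law $\nu$, and $\theta_p\eta$ has law $\PP$ and is independent of $f_p$.
\end{thm}
\begin{proof}
The ``if'' part follows from~(\ref{cond}). Conversely, let $\nu$ be harmonic, and let $f$ have law $\nu$ and be independent of $(\eta^-,\eta^+)$. For $\rho\ge0$ the pair has law $\PP$. For $\rho<0$ we take any coupling of the two curves of (B).

\emph{Step 1: $f(R)$ has the law of $R$, and $f(L)$ has the law of $L$.} Fix a compact interval $I\subset\R_+$. Let $E^\pm$ be the event that $\dist(I,K_f)>0$ and $f^{-1}(I)\subset\R_\pm$. Put $D=f(R)$ on $E^+$ and $D=f(L)$ on $E^-$. This domain is $I$-regular.

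Let $A$ be a hull with $\overline A\cap\R=I$. Outside $E^+\cup E^-$ we have $M_A(f)=0$. On $E^+\cup E^-$ we have $\E[k_A(D)\,|\,f]=M_A(f)$, by~(\ref{cocycle}) and (B). Hence
$$\E\big[k_A(D);\,E^+\cup E^-\big]=Z(A)=\E\,k_A(R)~.$$
By Lemma~\ref{arc}, $\P(E^+\cup E^-)=1$ and $D$ has the law of $R$.

The domain $R$ contains a neighbourhood in $\HH$ of every large positive number. The domain $f(L)$ does not, because $\eta^-$ contains no real interval. So $\P(E^-)=0$, and $f(R)$ has the law of $R$. The argument for $L$ is the same.

Letting $I$ vary, we also see that a.s.\ $\overline{K_f}\cap\R\subset\{0\}$ and
\begin{equation}\label{b}
f^{-1}(\R_-)=(-\infty,b^-)~,\qquad f^{-1}(\R_+)=(b^+,\infty)~,\qquad b^-\le0\le b^+~.
\end{equation}
If $b^-=b^+$, the bounded harmonic function $\Im(f(z)-z)$ vanishes on $\R\setminus\{0\}$. Then $f$ is a translation, and~(\ref{b}) forces $f=\id$. Thus $b^-<b^+$ whenever $f\ne\id$.

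Moreover, $f(R)$ is a.s.\ a Jordan domain on the sphere, bounded by $\R_+$ and a simple curve $\hat\eta^+$ from $0$ to $\infty$. So $f:R\to f(R)$ extends to a homeomorphism of the closures, which sends $b^+$ to $0$. The same holds on the left, with a curve $\hat\eta^-$. In particular
\begin{equation}\label{ends}
f^{-1}(z)\to b^+\ \text{ as }z\to0\text{ in }f(R)~,\qquad f^{-1}(z)\to b^-\ \text{ as }z\to0\text{ in }f(L)~.
\end{equation}

\emph{Step 2: the case $\rho<0$.} By Lemma~\ref{half}, $\gamma:=2\P(i\in R)-1>0$. Suppose that $\nu$ is non-trivial. Convolution powers of $\nu$ are harmonic, so we may assume $\P(f=\id)<\gamma$. By Step~1, scaling and symmetry,
$$\P\big(i\varepsilon\in f(L)\cap f(R)\big)\ge\gamma\qquad\text{for all }\varepsilon>0~.$$
On $\{f\ne\id\}$ this event fails for all small $\varepsilon$, by~(\ref{ends}). Letting $\varepsilon\to0$ gives $\gamma\le\P(f=\id)$, a contradiction.

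\emph{Step 3: for $\rho\ge0$ the pair $\hat\eta$ has law $\PP$.} Let $A_\pm$ be hulls whose closures meet $\R$ in compact intervals $I_\pm\subset\R_\pm$. If they are at positive distance, put $A=A_-\cup A_+$. Then~(\ref{split}), (\ref{cocycle}) and Lemma~\ref{two} give
\begin{eqnarray*}
\E\big[k_{A_-}(f(L))\,k_{A_+}(f(R))\big]&=&e^{\frac c2m(A_-,A_+)}\,\E\,M_A(f)\\
&=&e^{\frac c2m(A_-,A_+)}\,Z(A)\ =\ \E\big[k_{A_-}(L)\,k_{A_+}(R)\big]~.
\end{eqnarray*}
If they are at distance zero, the first and last expressions both vanish. By Lemma~\ref{arc}, $(f(L),f(R))$ has the law of $(L,R)$.

\emph{Step 4: $f$ belongs to a cut point of $\hat\eta$.} By Step~1, $f$ extends continuously to $\R\setminus\{0\}$, and its boundary values have finite limits at $0^-$ and at $0^+$. It is bounded near $0$. By Lindel\"of's theorem the two limits agree and $f$ is continuous at $0$.

The homeomorphisms of Step~1 send $[b^-,0]$ and $[0,b^+]$ onto initial arcs $\hat\eta^-[0,\sigma]$ and $\hat\eta^+[0,\tau]$. Both arcs end at $f(0)$. So $p=(\sigma,\tau)$ is a cut point of $\hat\eta$, and the boundary of $f(\HH)$ consists of $\R$ and these two arcs. Hence $f$ is the map attached to this cut point, and $\theta_p\hat\eta=\eta$. This is the required representation.

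If $\rho\ge\kappa/2$, then $(0,0)$ is the only cut point, by (A) and (C1). In that case $f=\id$.
\end{proof}

\subsection{Central charge greater than one}\label{super}

Here we let the test hull grow through a loop soup. The exploration is the one used by Cai and Gao~\cite{CG} for $c\le1$. We run it in the supercritical phase, and confine it to a region which keeps away from the marked point. We use the theorem of Sheffield and Werner~\cite{SW} that a Poisson process of loops of intensity $\frac{c'}2\mu$ in a disc a.s.\ forms a single cluster when $c'>1$. For this normalisation of the intensity see~\cite{CG}.

\begin{prop}\label{big}
For $c>1$ and $h>0$, every $(c,h)$-harmonic law $\nu$ is trivial.
\end{prop}
\begin{proof}
Consider the countably many pairs $(A_0,\Omega)$ of the following kind. The hull $A_0$ is a half-disc with rational centre and radius, and $0\notin\overline{A_0}$. The set $\Omega\supset A_0$ is the intersection of $\HH$ with a finite union of rational open discs.

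Let $f\in\cS$ and $K=K_f$. Call the pair \emph{good for $f$} if $\dist(A_0,K)>0$ and the component $\Omega_f$ of $\Omega\setminus K$ which contains $A_0$ satisfies
\begin{enumerate}
\item[(a)] $m(K,\Omega_f)=\infty$;
\item[(b)] $f^{-1}(\Omega_f)$ is contained in a hull $A'$ with $0\notin\overline{A'}$.
\end{enumerate}

\emph{If $K\ne\emptyset$, there is a good pair.} The bounded harmonic function $\Im(f(z)-z)$ is then positive. So $f$ has a vertical limit $\zeta\in\HH$ at some real $x\ne0$, say $x>0$. Necessarily $\zeta\in K$.

By~(\ref{beurling}) we can choose a rational disc $B\ni\zeta$, with $\overline B\subset\HH$, so small that $f^{-1}$ maps each component of $B\setminus K$ to a set of diameter less than $x/4$. Choose $y>0$ with $f(x+iy)\in B$, and choose $A_0$ far to the right. Then choose a connected finite union $T$ of rational discs, intersected with $\HH$, such that
$$A_0\cup\{f(x+iy)\}\subset T\subset f\big(\HH\cap\{\Re z>3x/4\}\big)~.$$
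Put $\Omega=T\cup B$. The set $\Omega_f$ consists of $T$ and of the components of $B\setminus K$ which meet $T$. So $f^{-1}(\Omega_f)$ is a bounded subset of $\{\Re z>x/2\}$, and (b) holds.

Each component of $B\setminus K$ contains a disc whose boundary touches $K$ at some $\zeta'\in B$. The point $\zeta'$ is joined to $\R$ by a continuum in $\overline K$. So, in every small dyadic annulus around $\zeta'$, the loops which wind around $\zeta'$ meet both this disc and $K$. All these annuli contribute the same positive mass, and (a) follows.

\emph{A fixed pair is good for $\nu$-almost no $f$.} Take $1<c'<c$ and a loop soup of intensity $\frac{c'}2\mu$ in $\HH$. Let $B_n$ be the union of $A_0$ and of the loops in $\Omega$ which are joined to $A_0$ by a chain of at most $n$ loops in $\Omega$. Only finitely many loops in $\Omega$ exceed any given diameter. So $B_n$, together with the base of $A_0$, is compact and connected. Let $A_n$ be the hull generated by $B_n$. Since $\nu$ is harmonic,
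\begin{equation}\label{le1}
\int\E\,M_{A_n}(f)\,\nu(df)=\E\,Z(A_n)\le1~.
\end{equation}

Fix $f$ for which the pair is good. Define $B_n^f$ and $A_n^f$ in the same way, using only the loops which avoid $K$. Then $B_n^f\subset\Omega_f$, so $f^{-1}(A_n^f)\subset A'$. Also $\dist(A_n^f,K)>0$, because $B_n^f$ cannot enclose a point of $K$.

Given the loops which avoid $K$, the probability that no loop meets both $K$ and $A_n^f$ is $\exp(-\frac{c'}2m(K,A_n^f))$. On that event $A_n=A_n^f$. Therefore
\begin{equation}\label{blow}
\E\,M_{A_n}(f)\ge Z(A')\;\E\exp\Big(\frac{c-c'}2\,m(K,A_n^f)\Big)~.
\end{equation}

Cover $\Omega_f$ by the rational discs it contains. Almost surely the loops in each of them form one cluster, any two overlapping discs share a loop, and some loop lies in $A_0$. So every loop in one of these discs belongs to some $B_n^f$. A fixed point is a.s.\ surrounded by arbitrarily small loops. Hence $\bigcup_nA_n^f$ a.s.\ covers $\Omega_f$ up to a Lebesgue null set.

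Now $\mu$-almost every loop which enters $\Omega_f$ spends positive time there, and spends no time in a given null set. By (a), it follows that $m(K,A_n^f)\uparrow\infty$ a.s. So the right side of~(\ref{blow}) tends to infinity. By Fatou's lemma and~(\ref{le1}), the set of such $f$ is $\nu$-null.

\emph{Conclusion.} The two claims show that $K_f=\emptyset$ for $\nu$-almost every $f$. Then $M_A(f)$ does not depend on $c$, so $\nu$ is also $(0,h)$-harmonic. By~(\ref{b}), the translation $f$ is the identity.
\end{proof}

Theorem~\ref{class} and Proposition~\ref{big} show that~(\ref{range}) is necessary.

\section{Renormalisation Group flow and its fixed points}\label{RG}

Assume~(\ref{range}). By Theorem~\ref{class}, a map $f$ drawn from a harmonic law is of the form $f_p$. Its boundary values trace the two arcs up to $p$, so $f$ determines the set $\cT_f:=\cT\cap[0,a(f)]$. Hence~(\ref{loc}) defines a function $\ell(f)$ of $f$ alone. For $\alpha=2$ it is $a(f)$. It is positive unless $f=\id$.

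For two such maps we have $\cT_{f\circ g}=\cT_f\cup(a(f)+\cT_g)$. Therefore
\begin{equation}\label{add}
\ell(f\circ g)=\ell(f)+\ell(g)~,\qquad\ell(\delta_\lambda f)=\lambda^\alpha\,\ell(f)~.
\end{equation}
So $\ell$ projects the RG flow of harmonic laws onto the addition of independent non-negative random variables.

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Let $\nu$ be a non-trivial harmonic fixed point of $\cR_\lambda$, and put
$$\Psi(s):=-\log\int e^{-s\ell(f)}\,\nu(df)~.$$
This function is strictly increasing, and $\Psi(\lambda^\alpha s)=2\Psi(s)$ by~(\ref{add}). By the Cauchy-Schwarz inequality, $\Psi(2s)\le2\Psi(s)$ for $s>0$, with equality only if $\ell$ is $\nu$-a.s.\ constant.

Hence $\lambda^\alpha\ge2$. If equality holds, then $\ell=u$ a.s.\ for some $u>0$. In the representation of Theorem~\ref{class} we then have $p(u-)\le p\le p(u)$. For fixed $u$ these two points a.s.\ coincide, so $\nu$ is the law of $X_u$.

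Conversely, the law of $X_u$ is harmonic by (ii), and it is fixed by $\cR_{2^{1/\alpha}}$ by (i). If $\lambda^\alpha>2$, let $T$ be an independent positive stable variable of index $\log2/\log\lambda^\alpha$. The law of $X_T$ is a mixture of harmonic laws, hence harmonic, and it is fixed by $\cR_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iv)]
Let $\nu$ be harmonic and non-trivial, and let $F_n=f_1\circ\dots\circ f_n$ be the random walk. By~(\ref{add}) and the law of large numbers, $\P(\ell(F_n)>\varepsilon n)\to1$ for some $\varepsilon>0$.

Represent $F_n$ as in Theorem~\ref{class}. With probability tending to one, $a(F_n)\ge a(X_{\varepsilon n})$. The right side has the law of $(\varepsilon n)^{2/\alpha}a(X_1)$. So $n^{-2/\alpha}a(F_n)$ does not tend to $0$ in probability.

But $a(F_n)=a(f_1)+\dots+a(f_n)$ and $\alpha/2<1$. If $a(f_1)^{\alpha/2}$ were integrable, the Marcinkiewicz-Zygmund law would give $n^{-2/\alpha}a(F_n)\to0$ a.s.
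\end{proof}

This completes the proof of Theorem~\ref{main}. The same reduction shows that the distinguished fixed point attracts a large class of harmonic laws.

\begin{prop}
Let $\nu$ be $(c,h)$-harmonic with $0<u:=\int\ell\,d\nu<\infty$, and let $\lambda=2^{1/\alpha}$. Then $\cR_\lambda^n\nu$ converges weakly to the law of $X_u$.
\end{prop}
\begin{proof}
Represent $\cR_\lambda^n\nu$ by a cut point $p_n$ of a pair of law $\PP$. By~(\ref{add}), $\ell(p_n)$ has the law of an average of $2^n$ independent copies of $\ell(f)$. So, for every $\varepsilon\in(0,u)$, we have $p(u-\varepsilon)\le p_n\le p(u+\varepsilon)$ with probability tending to one. The claim follows, because $p(\cdot)$ is a.s.\ continuous at $u$ and $p\mapsto f_p$ is continuous.
\end{proof}

\subsection*{Conclusions}

For $h>0$, the partition function defines a Doob transform of some non-trivial conformal random walk exactly when $c\le1$ and $h_{1,2}\le h<h_{0,2}$. Every such walk is a restriction measure observed at renewal cut points. The null vector at level two marks the one weight at which the steps can have finite mean capacity. At all other weights the distinguished RG fixed point is stable of index $\alpha<2$, and $\alpha$ takes over the role of the level.

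We have treated simply connected domains and positive weights only. Our RG transformation acts on the increments of the evolution, and we make no claim about scaling limits of lattice models. It remains open whether the generator of the bead process can be identified with a singular vector in an extended Verma module in the sense of~\cite{Ke}.

\end{document}
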